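\documentclass{amsart}
\usepackage{amssymb}
\title{Large Cardinals after Extender Based Radin Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}

\newcommand{\gk}{\kappa}
\newcommand{\gl}{\lambda}
\newcommand{\E}{{\bar E}}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\Pw}{\mathcal P}
\newcommand{\ap}{{}^\frown}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\seq}[1]{\langle #1\rangle}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
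\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\OB}{OB}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\Ult}{Ult}

\begin{document}
\begin{abstract}
Extender based Radin forcing raises $2^\gk$ to a prescribed $\gl$ without
collapsing cardinals. Assuming GCH, we give necessary and sufficient conditions
in the ground model for $\gk$ to be weakly compact, measurable or (when
$\gl>\gk^+$) strong in the extension. We also show that $\gk$ is never
$\gk^+$-supercompact there.

When the length of the extender sequence is a regular cardinal, $\gk$ is either
measurable or not even weakly compact, according to whether or not the length
exceeds $\gl$.
\end{abstract}
\maketitle

\section{Introduction}
Radin forcing \cite{Radin} adds a club to a large cardinal $\gk$, and a measure
sequence governs how large $\gk$ stays. Gitik and Magidor \cite{GM} replaced the
measure of Prikry forcing by an extender, so that the forcing also raises
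$2^\gk$. Merimovich \cite{Mer00} joined the two constructions. His forcing $P_\E$
preserves cardinals, makes $2^\gk$ equal to the common size $\gl$ of the
extenders in $\E$, and keeps $\gk$ regular when $\E$ has length $\gk^+$. He
derived measurability from a repeat point together with a closure assumption. He
left open which lengths guarantee a repeat point, and what happens to stronger
properties. The later versions \cite{Mer11,Mer17} get measurability without the
closure assumption. Ben-Neria and Gitik \cite{BNGi}, and Ben-Neria and Garti
\cite{BNGa}, used such forcings to control cardinal characteristics at weakly
compact and measurable cardinals.

These preservation results give sufficient conditions. For ordinary Radin forcing
exact conditions are known. By Mitchell \cite{Mitchell} and Cummings--Woodin (see
\cite[\S2]{BNZ}), $\gk$ stays measurable just when the filter of the measure
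sequence is also the filter of a sequence with a repeat point. Ben-Neria \cite{BN}
characterized weak compactness, and Ben-Neria and Zhang \cite{BNZ} refined this
and deduced restrictions on the length. We know of no such characterization for
the extender based forcing, where there are two new difficulties. An embedding of
the extension reflects $\gl$ many coordinates, and these must be matched with the
original ones. Also, the forcing adds subsets of $\gk^+$ whose proper initial
segments are all old, so approximation does not put the trace of a new measure
into the ground model.

We find the exact conditions. The cardinal $\gk$ is measurable after $P_\E$ if
and only if, in the ground model, one more extender can be appended to $\E$
without changing the forcing. For $\gl>\gk^+$, the strength of $\gk$ in the
extension is the strength of the embeddings that give such an extender. Weak
compactness is equivalent to an intersection property of the initial segments of
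$\E$, which fails for all lengths up to $\gl$. Unlike Radin forcing, $P_\E$ always
destroys $\gk^+$-supercompactness. Finally, if $\gk$ is strong, the lengths that
guarantee a repeat point are exactly those of cofinality greater than $\gl$.

Sections \ref{s:seq} and \ref{s:forcing} define extender sequences and the
forcing. As in \cite{Mer00}, the extenders have one size and are as strong as that
size, and a new block inherits the old values of the coordinates. Supports and
measures are handled in the later style of \cite{Mer11,Mer17}. The published
presentations differ in details, so Sections \ref{s:proper}--\ref{s:card} prove
the basic facts for the one used here. These facts and their methods are due to
Merimovich, building on the theory of Radin forcing \cite{Gitik}. The new material
begins in Section \ref{s:threads}, which shows that the extension has no new
coordinates. Section \ref{s:emb} moves elementary embeddings from the ground
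model to the extension and back. Section \ref{s:props} derives the criteria, and
Section \ref{s:length} relates them to the length. Section \ref{s:main} collects
the results in Theorem \ref{main}, and Section \ref{s:rem} lists what remains
open.

GCH is assumed in $V$ throughout. By $q\le p$ we mean that $q$ is stronger.
$H(\theta)$ is the collection of sets of hereditary size less than $\theta$. We
call $\gk$ \emph{$\Pw(\theta)$-strong} if it is the critical point of some
$j\colon V\to M$ with $\Pw(\theta)\subseteq j(V_\gk)$.

\section{Extender sequences}\label{s:seq}
\subsection{Sequences and their filters}
\begin{definition}
The definition is by recursion on the inaccessible $\gk$. Let $\ES_\gk$ be the set
of extender sequences in $V_\gk$, and let $\gl$ be a cardinal with $\cf\gl>\gk$.
A \emph{$(\gk,\gl)$-pair} is a pair $(j,e)$ such that
\begin{enumerate}
\item $j\colon V\to M$ has critical point $\gk$, ${}^\gk M\subseteq M$ and
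$H(\gl)\subseteq M$,
\item $e\in j(\ES_\gk)$, $\gk_e=\gk$ and $\gl_e=\gl$.
\end{enumerate}
Its \emph{extender} is $F=\seq{F[a]\mid a\in{}^\gk\gl}$, where
$F[a]=\{X\subseteq V_\gk\mid (e,a)\in j(X)\}$.

An \emph{extender sequence} on $\gk$, of \emph{width} $\gl$ and \emph{length}
$\ell$, is $u=\seq{\gk,\gl,\seq{u(\xi)\mid\xi<\ell}}$, where each $u(\xi)$ is the
extender of a $(\gk,\gl)$-pair $(j,e)$ with $\F_e=\F_{u\res\xi}$. Here
\[ \F_u[a]=\bigcap_{\xi<\ell}u(\xi)[a], \]
which is the improper filter if $\ell=0$. We write $\gk_u,\gl_u,\ell_u$ for
$\gk,\gl,\ell$.
\end{definition}

\begin{note}\label{hull}
The hull $\{j(h)(e,a)\mid h\in V,\ a\in{}^\gk\gl\}$ is closed under
$\gk$-sequences. It includes $\gl+1$, hence $H(\gl)$ by GCH. Its collapse is
$\Ult(V,F)$, and this gives a pair with the same extender and the same $\F_e$. So
the definition is first order. An extender sequence on $\gk$ of width $\gl$ that
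belongs to a model $M$ as in (1) is one in $M$ too, since $\Ult(M,F)$ and
$\Ult(V,F)$ agree below the image of $\gk$.

In particular we may fix $j$ and let $u(\xi)$ be the extender of $(j,u\res\xi)$
for as long as $u\res\xi\in j(V_\gk)$. This is the construction of \cite{Mer00}.
We call such a sequence \emph{derived from $j$}.
\end{note}

Fix an extender sequence $\E=\seq{\gk,\gl,\seq{E(\xi)\mid\xi<\ell}}$ with
$\ell>0$, and pairs $(j_\xi,e_\xi)$, $j_\xi\colon V\to M_\xi$, witnessing this.
Finitely many members of ${}^\gk\gl$ and subsets of $V_\gk$ are coded by one
member of ${}^\gk\gl$, using interleaving and a fixed enumeration of $V_\gk$ in
order of rank. This explains notation such as $\F_\E[a,a']$.

\begin{definition}\label{criteria}
\begin{enumerate}
\item $\xi<\ell$ is a \emph{repeat point} if $\F_{\E\res\xi}=\F_\E$.
\item A $(\gk,\gl)$-pair $(i,e)$ with extender $F$ is a \emph{repeating pair} for
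$\E$ if $\F_e=\F_\E$ and $\F_\E[a]\subseteq F[a]$ for all $a$.
\item $\E$ is \emph{compact} if for all $a\in{}^\gk\gl$ and $B\subseteq V_\gk$,
\[ \forall\xi<\ell\ \exists a'\in{}^\gk\gl\ \ B\in\F_{\E\res\xi}[a,a']
\quad\Longrightarrow\quad \exists a'\in{}^\gk\gl\ \ B\in\F_\E[a,a']. \]
\end{enumerate}
\end{definition}
Clause (2) says that $\E\ap F$ is an extender sequence with repeat point $\ell$.
If $\xi$ is a repeat point of $\E$, then $(j_\xi,e_\xi)$ is a repeating pair. The
hypothesis in (3) is equivalent to
\begin{equation}\label{hyp}
\{(u,y)\mid\exists z\in{}^{\gk_u}\gl_u\ \ B\cap V_{\gk_u}\in\F_u[y,z]\}\in\F_\E[a].
\end{equation}
Hence compactness depends only on $\F_\E$.

\subsection{Objects}
Let $d\in[\gl]^{\le\gk}$. An \emph{object} $\nu\in\OB(d)$ consists of some
$u_\nu\in\ES_\gk$ and an increasing map, also written $\nu$, from a subset of $d$
of size at most $\gk_{u_\nu}$ into $\gl_{u_\nu}$. We write
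$\gk_\nu,\gl_\nu,\ell_\nu$ for the data of $u_\nu$. Put
\[ \mc_\xi(d)=\big(e_\xi,(j_\xi\res d)^{-1}\big),\qquad
E(\xi)(d)=\{A\subseteq\OB(d)\mid\mc_\xi(d)\in j_\xi(A)\}. \]
For $d\subseteq d'$, the map $\nu\mapsto\nu\res d$ projects $E(\xi)(d')$ to
$E(\xi)(d)$. For $a\in{}^\gk d$ put $a_\nu=\nu\circ(a\res\gk_\nu)$. Then
$\nu\mapsto(u_\nu,a_\nu)$ projects $E(\xi)(d)$ to $E(\xi)[a]$. If $a$ is a
bijection onto $d$, then almost every $\nu$ is \emph{$a$-regular}, meaning that
$\dom\nu=a''\gk_\nu$, and the projection is injective on such objects. So the two
systems of measures determine each other. A set is \emph{large} if it is in every
$E(\xi)(d)$, and \emph{positive} if it is in some $E(\xi)(d)$. The same terms
apply to any other extender sequence.

Write $\mu<\nu$ if $u_\mu\in V_{\gk_\nu}$ and $\dom\mu\subseteq\dom\nu$. There are
at most $\gk_\nu$ such $\mu$. The map
$\mu\mapsto\mu\dn\nu=(u_\mu,\mu\circ\nu^{-1})$ sends them bijectively to the
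objects over $\ran\nu$ in the sense of $u_\nu$. Put
$A\dn\nu=\{\mu\dn\nu\mid\mu\in A,\ \mu<\nu\}$.

The objects below $\mc_\xi(d)$ are exactly the $j_\xi(\mu)$ with $\mu\in\OB(d)$,
and $j_\xi(\mu)\dn\mc_\xi(d)=\mu$. This gives the following facts, which we use
freely.
\begin{itemize}
\item Each set $\{\nu\mid\mu<\nu\}$ is large. If $A_{t,\vec\mu}$ is large for all
$t\in V_\gk$ and all finite sequences $\vec\mu$ of objects, then so is the
diagonal intersection
$\{\nu\mid\forall t\in V_{\gk_\nu}\,\forall\vec\mu<\nu\ \ \nu\in A_{t,\vec\mu}\}$.
\item $j_\xi(A)\dn\mc_\xi(d)=A$. So $A\dn\nu$ is large (positive) for
$E(\xi)$-almost all $\nu$ if and only if $A$ is large (positive) for $\E\res\xi$.
\item $\{\nu\mid\ell_\nu=0\}\in E(\xi)(d)$ if and only if $\xi=0$.
\end{itemize}

\section{$P_\E$-forcing}\label{s:forcing}
\begin{definition}
Let $u$ be an extender sequence. If $\ell_u>0$, a \emph{block} for $u$ is a triple
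$b=(u,f,A)$, where $f\colon d\to{}^{<\omega}V_{\gk_u}$ for some \emph{support}
$d\in[\gl_u]^{\le\gk_u}$, and $A$ is a large set of objects over $d$. If
$\ell_u=0$, the only block is the \emph{trivial} one, $(u,\emptyset,\emptyset)$.
Put $(u,f',A')\le^*(u,f,A)$ if $f'\supseteq f$ and $\nu\res d\in A$ for all
$\nu\in A'$.

A condition in $P_u$ is a finite sequence of blocks for $u_0,\dots,u_n=u$ such
that, for $k<n$, $u_k\in V_{\gk_{u_{k+1}}}$ and $u_k\in V_{\gk_\nu}$ for all $\nu$
in the set of the next block. Direct extension, $\le^*$, is defined blockwise.
\end{definition}

\begin{definition}
An object $\nu\in A$ is \emph{addable} to $b=(u,f,A)$ if $A\dn\nu$ is large and
$f(\alpha)\in V_{\gk_\nu}$ for all $\alpha\in\dom\nu$. Let $f_\nu$ agree with $f$
off $\dom\nu$, and for $\alpha\in\dom\nu$ put
\[ f_\nu(\alpha)=\begin{cases}
\seq{(u_\nu,\nu(\alpha))}&\ell_\nu>0,\\
f(\alpha)\ap\seq{(u_\nu,\nu(\alpha))}&\ell_\nu=0.\end{cases} \]
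\emph{Adding} $\nu$ replaces $b$ by the two blocks
\[ b\dn\nu=(u_\nu,\ f\circ\nu^{-1},\ A\dn\nu),\qquad
b\up\nu=(u,\ f_\nu,\ \{\mu\in A\mid\nu<\mu\}), \]
except that $b\dn\nu$ is trivial when $\ell_\nu=0$. The order $\le$ is generated
by direct extensions and additions.
\end{definition}

The addable objects form a large set. We write $P$ for $P_\E$, and a condition as
$p=s\ap(f^p,A^p)$, with \emph{stem} $s\in V_\gk$ and $d^p=\dom f^p$. Thus the label
$\E$ is dropped from the top block. So $P$ depends only on $\F_\E$ and has
hereditary size $\gl$. The result of adding an increasing sequence $\vec\nu$ to
the top block is $p_{\vec\nu}$, and its top function is $f^p_{\vec\nu}$.

Two rules follow directly from the definitions.
\begin{itemize}
\item If $b'\le^*b$, $d$ is the support of $b$, and $\nu$ is addable to $b'$, then
$\nu\res d$ is addable to $b$. The results of the two additions are again related
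by $\le^*$.
\item If $\mu<\nu$ and $\ell_\nu>0$, then adding $\nu$ and then adding $\mu\dn\nu$
to $b\dn\nu$ is the same as adding $\mu$ and then $\nu$. Either is possible just
when $\mu$ and $\nu$ are both addable to $b$.
\end{itemize}
So every $q\le p$ is obtained by adding an increasing sequence to each block of
$p$ and then extending directly.

The sequence $\nu_1,\dots,\nu_n$ added to the top block is determined by $p$ and
$q$. Indeed, the blocks of $q$ give the $u_{\nu_k}$. The domain of $\nu_n$ is
$\{\alpha\in d^p\mid f^q(\alpha)\ne f^p(\alpha)\}$, and its values appear in the
last entries of the $f^q(\alpha)$. We then recover $f^p_{\nu_1,\dots,\nu_{n-1}}$,
by deleting these entries or by reading the block for $u_{\nu_n}$, and repeat.

\begin{claim}\label{basic}
\begin{enumerate}
\item $P$ is $\gk^{++}$-Knaster.
\item If $s\ap t\in P$ and $s\in P_u$, then $P/(s\ap t)\cong P_u/s\times P/t$.
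\item The order $\le^*$ on the blocks for $u$ is $\gk_u$-closed.
\end{enumerate}
\end{claim}
\begin{proof}
Conditions with the same stem and compatible top functions are compatible, so the
$\Delta$-system lemma gives (1). The order is defined blockwise, which gives (2).
For (3), take the union of the functions and the intersection of the pullbacks of
the sets.
\end{proof}

\section{Properness}\label{s:proper}
Let $\C$ be the set of top functions, ordered by reverse inclusion. It is
$\gk^+$-closed. For $\chi$ large, call $N\prec H(\chi)$ \emph{suitable} if
$|N|=\gk$, $V_\gk\cup\{\E\}\subseteq N$ and ${}^{<\gk}N\subseteq N$. Call $f\in\C$
\emph{$N$-generic} if it extends a member of $D\cap N$ for every dense open
$D\subseteq\C$ in $N$. A recursion of length $\gk$ extends any $f\in\C\cap N$ to an
$N$-generic function with domain $N\cap\gl$.

Genericity survives extending $f$. It also survives changing fewer than $\gk$
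values, since on $N\cap\gl$ such a change is made by an automorphism of $\C$ that
lies in $N$. So if $f^p$ is $N$-generic and $q\le p$, then $f^q$ is $N$-generic.

\begin{claim}\label{proper}
Let $D\in N$ be open in $P$, and let $s\ap(g,B)\in D$ with $g$ $N$-generic. Then
there is $s\ap(g',B')\in D\cap N$ with $g'\subseteq g$. Hence a condition whose top
function is $N$-generic is $(N,P)$-generic.
\end{claim}
\begin{proof}
The set $O=\{g'\mid\exists B'\ s\ap(g',B')\in D\}$ is open and belongs to $N$. So
$g$ extends some $g'\in N$ that is in $O$ or has no extension in $O$. The second
case is excluded by $g\in O$. The last assertion follows because $s\ap(g',B')$ is
compatible with $s\ap(g,B)$.
\end{proof}

\section{Prikry's condition}\label{s:prikry}
The first lemma shows that a positive set of one-point extensions can be replaced
by a direct extension.

\begin{lemma}\label{one}
Let $p=s\ap(f,A)$ and let $\varphi$ be a sentence. Let $S(p,\varphi)$ be the set of
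$\nu$ addable to the top block for which some $r^\nu\le^*p_\nu$, beginning with $s$
and with top function $f_\nu$, forces $\varphi$. If $S(p,\varphi)$ is positive,
then some $s\ap(g,A')\le^*p$ forces $\varphi$.
\end{lemma}
\begin{proof}
Let $d=d^p$ and $S=S(p,\varphi)\in E(\xi)(d)$. Write
$r^\nu=s\ap c^\nu\ap(f_\nu,C^\nu)$. If $\xi=0$, put $g=f$ and $B=\emptyset$.
Otherwise put
\[ (e_\xi,g,B)=j_\xi(\nu\mapsto c^\nu)(\mc_\xi(d)). \]
Then $g\supseteq f$ and $B$ is large for $\E\res\xi$. We work with objects over
$d'=\dom g$. Let $S'$ be the set of $\nu$ with $\nu\res d\in S$ such that
$\ell_\nu=0$ if $\xi=0$, while $\ell_\nu>0$ and
$c^{\nu\res d}=(u_\nu,g\circ\nu^{-1},B\dn\nu)$ if $\xi>0$. Put
\[ B^\circ=\{\mu\in B\mid B\dn\mu\text{ is large}\},\qquad
R=\{\mu\mid S'\dn\mu\text{ is positive}\}. \]
The sets $B^\circ$, $S'$, $R$ belong to $E(\zeta)(d')$ for $\zeta<\xi$,
$\zeta=\xi$, $\zeta>\xi$ respectively. So the following set is large:
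\[ A'=\{\mu\in B^\circ\cup S'\cup R\mid\mu\res d\in A,\
\forall\nu\in S'\,(\nu<\mu\to\mu\res d\in C^{\nu\res d})\}. \]

Let $p'=s\ap(g,A')$ and $q\le p'$. We show that $q$ is compatible with a condition
forcing $\varphi$. Let $\nu_1,\dots,\nu_n$ be the objects that $q$ adds to the top
block. We can extend $q$ so that some $\nu_k$ is in $S'$ and all the earlier ones
are in $B^\circ$. Indeed, if all are in $B^\circ$, add to the top block of $q$ an
object that restricts to a member of $S'$. If the first one outside $B^\circ$ is
$\nu_k\in R$, add to the block for $u_{\nu_k}$ an object that restricts to a member
of $S'\dn\nu_k$.

Now let $\nu=\nu_k\in S'$, and let $r$ be $p'_\nu$ with its new lower block
replaced by $c^{\nu\res d}$. Then $r\le^*r^{\nu\res d}$. The objects $\nu_m\dn\nu$
with $m<k$ are addable to that lower block, since $\nu_m\in B^\circ$. The objects
$\nu_m$ with $m>k$ are addable to the top block. After all are added, the
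condition differs from $p'_{\nu_1,\dots,\nu_n}$ only in the large sets above $s$.
So it is compatible with $q$.
\end{proof}

\begin{lemma}\label{top}
Let $u\in\ES_\gk$ and let $\Sigma$ be a set of fewer than $\gk$ sentences. For a
dense open set of $f\in\C$ there is $A$ such that, for each $\varphi\in\Sigma$, the
condition $s\ap(f,A)$ decides $\varphi$ for densely many $s\in P_u$. The same
holds with the empty stem in place of $P_u$.
\end{lemma}
\begin{proof}
Openness is clear, and by closure it suffices to treat one sentence $\varphi$. Take
a suitable $N$ containing $\varphi$, and an $N$-generic $f$ extending a given
function. For a stem $t$, a finite increasing sequence $\vec\mu$ in $\OB(\dom f)$
and $\psi\in\{\varphi,\neg\varphi\}$, put
\[ S(t,\vec\mu,\psi)=S\big(t\ap(f_{\vec\mu},\{\nu\mid t\in V_{\gk_\nu}\}),\psi\big). \]
Let $A$ be the large set of those $\nu$ with $u\in V_{\gk_\nu}$ that avoid every
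non-positive $S(t,\vec\mu,\psi)$ with $t\in V_{\gk_\nu}$ and $\vec\mu<\nu$.

Given $s\in P_u$, choose $q\le s\ap(f,A)$ that forces some
$\psi\in\{\varphi,\neg\varphi\}$ and adds as few objects as possible to the top
block. Suppose it adds a nonempty sequence $\vec\mu\ap\nu$. By Claim \ref{proper}
we may assume $f^q=f_{\vec\mu\ap\nu}$. Let $t$ be $q$ without its last two blocks.
Then $\nu\in S(t,\vec\mu,\psi)$, so this set is positive. Lemma \ref{one} gives
$t\ap(g,A')\Vdash\psi$ with $g\supseteq f_{\vec\mu}$. After shrinking $A'$, this
condition extends $s\ap(f,A)$ and adds only $\vec\mu$, a contradiction.

So $q$ adds nothing to the top block, and by Claim \ref{proper} we may assume
$q=s'\ap(f,A_s)$ with $s'\le s$. Intersect the fewer than $\gk$ sets $A_s$.
\end{proof}

\begin{corollary}\label{prikry}
Every sentence is decided by a direct extension of any given condition.
\end{corollary}
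\begin{proof}
Use induction on the number of blocks, disregarding trivial last blocks. Given
$s\ap b$ and $\varphi$, choose $b'\le^*b$ by Lemma \ref{top}. Choose $s'\le^*s$
deciding whether some $t$ in the generic filter of the lower forcing satisfies
$t\ap b'\Vdash\varphi$. Then $s'\ap b'$ decides $\varphi$.
\end{proof}

\section{Cardinals and names in $V^{P_\E}$}\label{s:card}
Let $G\subseteq P$ be generic. The \emph{points} of $G$ are the extender sequences
that occur in stems of members of $G$, ordered by $\gk_u$. A point $u$ is a
\emph{limit} if $\ell_u>0$, and \emph{isolated} otherwise. By density, the $\gk_u$
form a club $C_G\subseteq\gk$, whose limit points come exactly from the limit $u$.
The initial parts of members of $G$ that end with a block for $u$ form a generic
$G_u\subseteq P_u$. From now on, ``for large $u$'' refers to a final segment of
the points.

For $p\in G$ and a point $u$ above the stem of $p$, let $\nu^p_u\in A^p$ be the
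object with which extensions of $p$ in $G$ add $u$. It is unique by Section
\ref{s:forcing}. If $u$ is a limit, then $p_{\nu^p_u}\in G$. For
$a\in({}^\gk\gl)^V$, choose $p\in G$ with $\ran a\subseteq d^p$ and put
$a_u=a_{\nu^p_u}$. For large $u$ this belongs to ${}^{\gk_u}\gl_u$, and another
choice of $p$ changes it only boundedly often. For $X\subseteq V_\gk$ in $V$,
density gives
\begin{equation}\label{geo}
\begin{aligned}
X\in\F_\E[a]&\iff(u,a_u)\in X\text{ for all large }u,\\
X\in E(0)[a]&\iff(u,a_u)\in X\text{ for all large isolated }u.
\end{aligned}
\end{equation}
In particular, if $a\ne a'$ then $a_u\ne a'_u$ for large $u$. For a limit $u$ and
$z\in({}^{\gk_u}\gl_u)^V$, we define $z_w$ for $w<u$ in the same way from $G_u$.
The objects added to the lower block of $p_{\nu^p_u}$ are the
$\nu^p_w\dn\nu^p_u$. Hence for all large limit $u$,
\begin{equation}\label{coh}
(a_u)_w=a_w\quad\text{for all large }w<u.
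\end{equation}

\begin{claim}\label{card}
\begin{enumerate}
\item Let $u$ be a point and $\gk'\le\gk$ the next limit point of $C_G$ above
$\gk_u$. Every bounded subset of $\gk'$ is in $V[G_u]$. Bounded subsets of the
first limit point are in $V$.
\item A regular cardinal that is not a limit point of $C_G$ stays regular. So all
cardinals are preserved.
\item In $V[G]$, $\gk$ is a strong limit, $2^\gk=\gl$, $2^{\gk_u}=\gl_u$ for limit
$u$, and GCH holds from $\gl$ on.
\end{enumerate}
\end{claim}
\begin{proof}
(1) Choose $s\ap t\in G$ with $s\in P_u$ that has a block at $\gk'$ and forces
$\gk'$ to be the next limit point. On $P/t$ the order $\le^*$ is $\gk'$-closed. By
Corollary \ref{prikry}, $P/t$ adds no bounded subsets of $\gk'$, and so no nice
$P_u$-names for them. The second assertion is proved in the same way.

(2) Above $\gk$, use Claims \ref{proper} and \ref{basic}. For $\rho<\gk$, apply this
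to $P_u$ for the last limit $u$ below $\rho$, if there is one, and use (1).

(3) The functions $u\mapsto a_u$ show $2^\gk\ge\gl$. By Claim \ref{proper}, each
subset of $\gk$ has a name that uses only $\gk$ conditions, and
$|P|=\gl=\gl^\gk$. The rest follows from (1) and the size of $P$.
\end{proof}

\begin{lemma}\label{names}
For $u\in\ES_\gk$ let $\dot x_u$ name a set of hereditary size at most $\gl_u$.
Every condition has a direct extension $p$, with the same stem, with the following
property. Whenever $\vec\nu$ can be added to the top block and ends with $\nu$,
there is a $P_{u_\nu}$-name $\tau_{\vec\nu}$ such that
$p_{\vec\nu}\Vdash\dot x_{u_\nu}=\tau_{\vec\nu}$.
\end{lemma}
\begin{proof}
By coding, assume $\dot x_u\subseteq\gl_u$. Take a suitable $N$ containing the
data, and an $N$-generic $f$ extending the given top function. Each $f_{\vec\nu}$
is $N$-generic. So it lies in the dense open set given by Lemma \ref{top} for
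$u_\nu$ and the sentences $\beta\in\dot x_{u_\nu}$, with some witness
$A_{\vec\nu}$. Put
\[ \tau_{\vec\nu}=\{(\check\beta,t)\mid t\in P_{u_\nu},\
t\ap(f_{\vec\nu},A_{\vec\nu})\Vdash\beta\in\dot x_{u_\nu}\}. \]
Let $f^p=f$, and take $A^p$ inside the diagonal intersection of the $A_{\vec\nu}$.
\end{proof}

\section{Threads}\label{s:threads}
We show that the coherence in \eqref{coh} characterizes the functions
$u\mapsto a_u$.

\begin{definition}
A \emph{thread} is a function $t\in V[G]$, defined on all large points, such that
$t(w)\in({}^{\gk_w}\gl_w)^V$, and for every large limit $u$ we have $t(u)_w=t(w)$
for all large $w<u$.
\end{definition}

\begin{theorem}\label{thread}
Suppose $\cf\gk>\omega$ in $V[G]$. For every thread $t$ there is
$a\in({}^\gk\gl)^V$ with $t(w)=a_w$ for all large $w$.
\end{theorem}
\begin{proof}
By G\"odel pairing, regard a sequence $y$ of infinite cardinal length $\rho$ as a
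list of \emph{columns} $y^i$, $i<\rho$, each of length $\rho$.

Apply Lemma \ref{names} to names for the $t(u)$, getting $p\in G$. If
$\ell_\nu=0$, then $|P_{u_\nu}|\le\gk_\nu$, and at most $\gk_\nu$ sequences
$\vec\nu$ end with $\nu$. So the set $h(\nu)\subseteq{}^{\gk_\nu}\gl_\nu$ of
possible ground model values of these $\tau_{\vec\nu}$ has size at most $\gk_\nu$.
Choose $y\in({}^\gk\gl)^V$ whose columns include all the members of
$j_0(h)(\mc_0(d^p))$. For all large isolated $w$, every member of $h(\nu^p_w)$ is a
column of $y_w$. In particular $t(w)$ is a column of $y_w$.

Let $u$ be a large limit. By \eqref{coh}, $t(u)_w$ is a column of $(y_u)_w$ for all
large isolated $w<u$. By the second line of \eqref{geo} for $G_u$, and \L o\'s's
theorem for $u(0)$, there is $i(u)<\gk_u$ with $t(u)=(y_u)^{i(u)}$. Using
coherence again, there is $\gamma(u)$ with $i(u)<\gamma(u)<\gk_u$ such that
\[ t(w)=(y_w)^{i(u)}\quad\text{whenever }\gamma(u)<\gk_w<\gk_u. \]
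Since $\cf\gk>\omega$, pressing down gives $\gamma<\gk$ such that
$\gamma(u)<\gamma$ for unboundedly many $u$. By $\gk$-completeness and
\eqref{geo}, there is a point $w_0$ above $\gamma$ such that, for $i,i'<\gamma$,
$(y_{w_0})^i=(y_{w_0})^{i'}$ only if $y^i=y^{i'}$. So the column $a=y^{i(u)}$ is
the same for all $u>w_0$ with $\gamma(u)<\gamma$. This $a$ is as required.
\end{proof}

One case of the theorem is the absence of fresh subsets of $\gk$. For Radin
forcing this is due to Cummings and Woodin (see \cite{BN}), and for extender based
forcing to Benhamou and Poveda \cite{BP}.

\begin{corollary}\label{fresh}
Suppose $\cf\gk>\omega$ in $V[G]$. A subset of $\gk$ whose proper initial segments
are in $V$ is in $V$.
\end{corollary}
\begin{proof}
If a ground model sequence $z$ has values in $\{0,1\}$, then $z_w=z\res\gk_w$ for
large $w$. So if $x$ is the characteristic function of the set, then
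$w\mapsto x\res\gk_w$ is a thread. The resulting $a$ has values in $\{0,1\}$ by
\eqref{geo}, and hence $a=x$.
\end{proof}

\section{Elementary embeddings}\label{s:emb}
\subsection{From $V$ to the extension}
The next proof elaborates the usual repeat point argument \cite{Mitchell,Mer11}.

\begin{theorem}\label{lift}
If $(i,e)$ is a repeating pair, then $\gk$ is measurable in $V[G]$. If also
$\theta\ge\gl$ is a cardinal and $\Pw(\theta)\subseteq i(V_\gk)$, then $\gk$ is
$\Pw(\theta)$-strong in $V[G]$.
\end{theorem}
\begin{proof}
Let $i\colon V\to\bar M$. Passing to a hull, assume that every member of $\bar M$
is $i(h)(x)$ for some $x\in i(V_\gk)$. In $\bar M$ we have $P_e=P$. For $p\in P$,
the object $(e,(i\res d^p)^{-1})$ is addable to $i(p)$, because the pair is
repeating. Adding it gives a condition with stem $p$. Its top function $k_p$ sends
$i(\alpha)$ to $\seq{(e,\alpha)}$ for $\alpha\in d^p$, and agrees with $i(f^p)$
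elsewhere. Adding an object to $p$ changes $i(f^p)$ only on $i''d^p$, so $q\le p$
implies $k_q\supseteq k_p$.

Hence the conditions $p\ap(k_p,B)\in i(P)$, with $p\in G$ and $B$ arbitrary, form a
directed set. They generate a filter $\mathcal U$ on the Boolean completion
$\mathbb B$ of $i(P)$ in $\bar M$, and $i''G\subseteq\mathcal U$.

Every dense open $D\subseteq i(\C)$ in $\bar M$ contains some $k_p$ with $p\in G$.
Indeed, since $\C$ is $\gk^+$-closed, $D\supseteq i(D')$ for a dense open
$D'\subseteq\C$. By Section \ref{s:proper}, for densely many $p$ every function
that differs from $f^p$ at fewer than $\gk$ places is in $D'$. For such $p$ we have
$k_p\in i(D')$.

It follows that $\mathcal U$ meets every maximal antichain of $\mathbb B$ in
$\bar M$ of size less than $i(\gk)$. To see this, apply Lemma \ref{top} in $\bar M$
to $e$ and to the sentences saying that the generic filter contains a given member
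of the antichain. We get $p\in G$ and $B$ such that $r\ap(k_p,B)$ lies below a
member of the antichain for densely many $r\in P$. Choose such an $r\le p$ in $G$.

In particular $\mathcal U$ is an ultrafilter. Let $\mathfrak M$ be the quotient of
the Boolean valued model $\bar M^{\mathbb B}$ by $\mathcal U$. By \L o\'s's theorem
and $i''G\subseteq\mathcal U$, the map $j(\dot x_G)=[i(\dot x)]$ is a well defined
elementary embedding of $V[G]$ into $\mathfrak M$.

Regard a $P$-name $\tau\in i(V_\gk)$ as a $\mathbb B$-name, evaluated by the part
of the generic filter up to $e$. Equality and membership between the classes
$[\tau]$ agree with those between the sets $\tau_G$. By the antichain property,
each member of $[\tau]$ is $[\tau']$ for some $\tau'$ occurring in $\tau$. So the
sets $\tau_G$ form a transitive part of $\mathfrak M$, contained in
$j(V_\gk^{V[G]})$. Thus $j$ has critical point $\gk$, and
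$\{X\subseteq\gk\mid\gk\in j(X)\}$ is a normal measure.

For the second assertion, each member of $H(\theta^+)^{V[G]}$ has a name in
$H(\theta^+)\subseteq i(V_\gk)$. Consider the elementary submodel of $\mathfrak M$
consisting of all $j(h)(x)$ with $x\in H(\theta^+)^{V[G]}$. Countably many such $x$
are coded by one, and the ultrafilter derived from it is $\gk$-complete. So the
submodel is well founded. Its collapse witnesses that $\gk$ is
$\Pw(\theta)$-strong.
\end{proof}

\subsection{From the extension to $V$}
In this subsection $j^*\colon V[G]\to M^*[G^*]$ is an elementary embedding with
critical point $\gk$, given by a measure or an extender in $V[G]$. Here
$M^*=\bigcup_\alpha j^*(V_\alpha)$ and $G^*=j^*(G)$. Since $\gk$ is a limit point of
$j^*(C_G)$, there is a limit point $e$ of $G^*$ with $\gk_e=\gk$. The points of
$G^*_e$ are those of $G$, and $G^*_u=G_u$ for each of them.

\begin{lemma}\label{same}
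\begin{enumerate}
\item $\gl_e=\gl$ and $H(\gl)^{M^*}=H(\gl)^V$.
\item $\F_e=\F_\E$, and $(e,a)\in j^*(X)$ whenever $X\in\F_\E[a]$.
\item $(P_e)^{M^*}=P$ and $G^*_e=G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $p\in G$ let $\nu_p^*=j^*(u\mapsto\nu^p_u)(e)\in M^*$. If $a\in V$ maps $\gk$
onto $d^p$, then $\dom\nu^p_u=a''\gk_u$ for large $u$. So
$\dom\nu^*_p={j^*}''d^p$. The value $\iota(\alpha)=\nu^*_p(j^*(\alpha))$ does not
depend on $p$, and $\iota\colon\gl\to\gl_e$ is increasing.

For $z\in({}^\gk\gl_e)^{M^*}$, let $z^*_w$ be $z_w$ as computed from $G^*_e$ over
$M^*$. If $a\in({}^\gk\gl)^V$, then $j^*(u\mapsto a_u)(e)=\iota\circ a\in M^*$. By
\eqref{coh} and elementarity,
\[ (\iota\circ a)^*_w=a_w\quad\text{for all large }w<e. \]
Conversely, let $z\in({}^\gk\gl_e)^{M^*}$. By \eqref{coh} over $M^*$, the function
$w\mapsto z^*_w$ is a thread. Theorem \ref{thread} gives $a\in V$ with
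$z^*_w=a_w=(\iota\circ a)^*_w$ for large $w$, and so $z=\iota\circ a$. Thus $\iota$
is onto. Therefore it is the identity, $\gl_e=\gl$, and $V$ and $M^*$ have the same
${}^\gk\gl$. They have the same $V_\gk$, and hence the same $V_{\gk+1}$.

Now (2) follows from \eqref{geo}, applied over both models, and elementarity. So
$P_e=P$. For $p\in G$, adding $\nu^*_p$ to $j^*(p)$ gives a member of $G^*$ with
stem $p$. Hence $G\subseteq G^*_e$, and equality follows from the genericity of
$G$.

Finally, $e(0)=E(0)$, since both are obtained by restricting the common filters to
$\{(u,y)\mid\ell_u=0\}$. The ultrapowers of $V$ and of $M^*$ by this extender agree
below the image of $\gk$, because they use the same functions from $V_\gk$ to
$V_\gk$. By Note \ref{hull}, each has the $H(\gl)$ of the model in which it is
formed. This proves (1).
\end{proof}

So $(j^*\res V,e)$ behaves like a repeating pair, but we do not know that its
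extender is in $V$. We shall build a pair in $V$ from its possible values. We use
the following fact \cite{Unger}. If $\delta$ is regular and uncountable and
$Q\times Q$ is $\delta$-c.c., then $Q$ has the \emph{$\delta$-approximation
property}: a subset of the ground model whose intersections with all ground model
sets of size less than $\delta$ are in the ground model is itself in the ground
model. By Claim \ref{basic}, this applies to $P$ with $\delta=\gk^{++}$. At $\gk^+$
we have the following substitute.

\begin{lemma}\label{branch}
Suppose $p$ forces that $\dot x$ is a $\gk^+$-sequence whose proper initial
segments are in $V$. Then there is a $\gk^+$-sequence $x'\in V$ such that for each
$\eta<\gk^+$ some $q\le p$ forces $\dot x\res\eta=x'\res\eta$.
\end{lemma}
\begin{proof}
Say that $(s,f)$ \emph{reaches} $\eta$ if some $s\ap(f,A)\le p$ decides
$\dot x\res\eta$. Extending $f$ preserves this, and with $s$ fixed it does not
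change the decided value. Let $D_s$ be the open set of $f\in\C$ for which some
$\eta<\gk^+$ is reached by no $(s,f')$ with $f'\supseteq f$.

Suppose every $D_s$ is dense. Take a suitable $N$ containing the data, and
$s\ap(g,B)\le p$ deciding $\dot x\res(N\cap\gk^+)$, with $g$ $N$-generic. Then $g$
extends some $f\in D_s\cap N$, and a witness $\eta$ for $f\in D_s$ lies in $N$. But
$(s,g)$ reaches $\eta$, a contradiction.

So there are $s$ and $f$ such that no extension of $f$ is in $D_s$. By closure,
there is an increasing sequence $\seq{f^\eta\mid\eta<\gk^+}$ of extensions of $f$
such that $(s,f^\eta)$ reaches $\eta$. Let $x'$ be the union of the decided values.
\end{proof}

\begin{theorem}\label{down}
Let $\Theta$ be a cardinal with $\gl\le\Theta<j^*(\gk)$, $\cf\Theta>\gk$ and
$H(\Theta)^{M^*}=H(\Theta)^V$. Then $\E$ has, in $V$, a repeating pair $(i,e')$ with
$H(\Theta)\subseteq i(V_\gk)$.
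\end{theorem}
\begin{proof}
Let $p\in G$ force the hypotheses. For $h\colon V_\gk\times V_\gk\to V_\gk$ in $V$,
define $\psi_h\colon H(\Theta)\to H(\Theta)$ by $\psi_h(a)=j^*(h)(e,a)$ if this value
is in $H(\Theta)$, and $\psi_h(a)=\emptyset$ otherwise. There are only $\gk^+$
functions $h$. If $\seq{h_\eta\mid\eta<\gk}\in V$, then
$\seq{\psi_{h_\eta}\mid\eta<\gk}\in M^*$. We first find in $V$ a family of total
functions $\psi'_h\colon H(\Theta)\to H(\Theta)$ such that
\begin{equation}\label{local}
\parbox{0.8\textwidth}{for any countably many pairs $(h,a)$, some $q\le p$ forces
$\psi_h(a)=\psi'_h(a)$ for all of them.}
\end{equation}
In each of the following cases we apply Lemma \ref{branch} to a list of length
$\gk^+$, indexed by an enumeration fixed in $V$. We may assume that $p$ decides
which case occurs.

\emph{Case 1: $\cf\Theta>\gk^+$.} List the $\psi_h$. A proper initial segment of the
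list is coded by a subset of $H(\Theta)$ in $M^*$. Its intersections with ground
model subsets of $H(\Theta)$ of size at most $\gk^+$ lie in $H(\Theta)$. So it is in
$V$, by approximation.

In the other cases $\cf\Theta=\gk^+$. Using GCH, write
$H(\Theta)=\bigcup_{\beta<\gk^+}X_\beta$ in $V$, with the $X_\beta\in H(\Theta)$
pairwise disjoint.

\emph{Case 2: $\Theta$ is regular in $M^*$.} List the $\psi_h\res X_\beta$. The
proper initial segments are in $H(\Theta)^{M^*}\subseteq V$.

\emph{Case 3: $\Theta$ is singular in $M^*$.} Its cofinality there is regular in $V$
and greater than $\gk$. So it stays regular in $V[G]$, and must be $\gk^+$. Write
$H(\Theta)=\bigcup_{\gamma<\gk^+}Y_\gamma$ in $M^*$, with $Y_\gamma\in H(\Theta)$. For
$a\in X_\beta$, let $m_{h,\beta}(a)$ be the least $\gamma$ with
$\psi_h(a)\in Y_\gamma$. List the functions $m_{h,\beta}$ and
$\psi_h\res m_{h,\beta}^{-1}\{\gamma\}$. Again the proper initial segments are in
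$H(\Theta)^{M^*}$.

In each case $\psi_h(a)$ is found by consulting one or two entries of the list.
Define $\psi'_h(a)$ by the same procedure from the list that Lemma \ref{branch}
provides. Then \eqref{local} holds.

Now work in $V$. For $a\in H(\Theta)$, let $U_a$ consist of the
$R\subseteq V_\gk\times V_\gk$ whose characteristic function $h$ has
$\psi'_h(a)=1$. By \eqref{local} these are ultrafilters, and they cohere under the
projections between finite tuples. Let $i\colon V\to\bar M$ be the limit
ultrapower. Its elements are classes $[h,a]$, where $h$ is any function on
$V_\gk\times V_\gk$, and \L o\'s's theorem holds. By \eqref{local} we have the
following \emph{transfer}. Any countably many true assertions about elements
$[h,a]$ of $\bar M$ hold, in some generic extension, of the corresponding elements
$j^*(h)(e,a)$ of $M^*$. Countably many equations $\psi_h(a)=\psi'_h(a)$ can be
arranged at the same time.

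By transfer $\bar M$ is well founded, and we take it to be transitive. Put
$\hat a=[(u,x)\mapsto x,\ a]$ and $e'=[(u,x)\mapsto u,\ \emptyset]$. Suppose
$[h,b]\in\hat a$, or $[h,b]<\gl_{e'}$. We may assume that $h$ maps into $V_\gk$. Let
$c=\psi'_h(b)$. Transfer shows that $[h,b]=\hat c$, and that $c\in a$, or $c<\gl$,
respectively. Conversely, $c\in a$ implies $\hat c\in\hat a$, and $c<\gl$ implies
$\hat c<\gl_{e'}$. By $\in$-induction $\hat a=a$ for all $a$. So
$H(\Theta)\subseteq i(V_\gk)$ and $\gl_{e'}=\gl$.

Transfer also shows that $i$ has critical point $\gk$, that $e'\in i(\ES_\gk)$ and
that $\gk_{e'}=\gk$. A sequence $\seq{[h_\eta,a_\eta]\mid\eta<\gk}$ equals $[h,a]$,
where $a=\seq{a_\eta\mid\eta<\gk}$ and
$h(u,x)=\seq{h_\eta(u,x(\eta))\mid\eta<\gk_u}$. So $\bar M$ is closed under
$\gk$-sequences, and $(i,e')$ is a $(\gk,\gl)$-pair. Finally, transfer the truth
values of $i(X)\cap V_\gk\in\F_{e'}[a]$ and of $(e',a)\in i(X)$. By Lemma
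\ref{same}(2), the pair is repeating.
\end{proof}

\section{Properties of $\gk$ in $V^{P_\E}$}\label{s:props}
\subsection{Measurability and strongness}
\begin{theorem}\label{meas}
$\gk$ is measurable in $V[G]$ if and only if $\E$ has a repeating pair in $V$.
\end{theorem}
\begin{proof}
One direction is Theorem \ref{lift}. For the other, use Lemma \ref{same} and
Theorem \ref{down} with $\Theta=\gl$.
\end{proof}

\begin{theorem}\label{strong}
Let $\gl>\gk^+$, and let $\theta\ge\gl$ be a cardinal with $\cf\theta>\gk$. Then
$\gk$ is $\Pw(\theta)$-strong in $V[G]$ if and only if $\E$ has, in $V$, a repeating
pair $(i,e)$ with $\Pw(\theta)\subseteq i(V_\gk)$.
\end{theorem}
\begin{proof}
One direction is Theorem \ref{lift}. For the other, let $j^*$ witness
$\Pw(\theta)$-strongness in $V[G]$. By Theorem \ref{down} with $\Theta=\theta^+$, it
suffices to show that $\Pw(\theta)^{M^*}=\Pw(\theta)^V$.

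Let $u$ be the first limit point of $G^*$ above $\gk$. Then $\gk_u>\gl$ and
$\cf\gk_u=\omega$. Since $\gl_w>\gk_w^+$ for all large points $w$ of $G$, Claim
\ref{card} gives $2^{\gk_u}>\gk_u^+$ in $M^*[G^*]$. If $\gk_u\le\theta$, then
$\gk_u^+\le\theta$, so GCH would fail at $\gk_u$ in $V[G]$ as well. This is
impossible, so $\gk_u>\theta$. By Claim \ref{card}(1) and Lemma \ref{same}, $V[G]$
and $M^*[G]$ have the same subsets of $\theta$.

We finish with Hamkins's argument for the uniqueness of grounds (see
\cite{Laver}). Let $\delta=\gk^{++}$. Both extensions are $\delta$-c.c.\ and have
the $\delta$-approximation property. By Lemma \ref{same}, $V$ and $M^*$ have the
same bounded subsets of $\delta$, and hence the same subsets of $\delta$. Let
$x\subseteq\theta$ have size less than $\delta$. Cover it by an increasing
$\delta$-chain of such sets, cofinally many in $V$ and cofinally many in $M^*$. By
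approximation, the union $y$ is in both models. Its order type is coded by a subset
of $\delta$ that lies in both, so they have the same subsets of $y$. Thus $x\in V$
if and only if $x\in M^*$. One more use of approximation gives
$\Pw(\theta)^{M^*}=\Pw(\theta)^V$.
\end{proof}

\subsection{Supercompactness}
The obstruction is a fresh subset of $\gk^+$, as in the superdestructibility
theorem of Hamkins and Shelah \cite{HS}. For $\alpha<\gk^+$ let
$I_\alpha=[\gk\cdot\alpha,\gk\cdot\alpha+\gk)$. Choose $p\in G$ with
$I_\alpha\subseteq d^p$, and put $\alpha\in Z_G$ if $f^p(\beta)=\emptyset$ for all
but fewer than $\gk$ many $\beta\in I_\alpha$. Adding an object changes fewer than
$\gk$ values, so this does not depend on $p$. Every proper initial segment of $Z_G$
is decided by one condition, and so is in $V$.

\begin{claim}\label{cohen}
If $y\subseteq\gk^+$ is in $V$ and $D\subseteq\gk^+$ is a club in $V[G]$, then $y$
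and $Z_G$ differ at some $\delta\in D$ with $\cf\delta=\omega$.
\end{claim}
\begin{proof}
Given $p$ and a name $\dot D$, choose suitable models $N_n$ and an increasing
sequence of $N_n$-generic functions $f^n\supseteq f^p$, such that
$p,\dot D\in N_0$, $\dom f^n=N_n\cap\gl$ and $N_n,f^n\in N_{n+1}$. Let
$\delta=\sup_n(N_n\cap\gk^+)$. By Claim \ref{proper}, every direct extension of $p$
whose top function extends $\bigcup_nf^n$ forces $\delta\in\dot D$. The domain of
this union misses $I_\delta$, so we can decide $\delta\in Z_G$ either way.
\end{proof}

\begin{theorem}\label{sc}
$\gk$ is not $\gk^+$-supercompact in $V[G]$.
\end{theorem}
\begin{proof}
Suppose $j^*$ witnesses that it is, and let
$\delta^*=\sup{j^*}''\gk^+<j^*(\gk^+)$. In $M^*$, let $\rho=\cf\delta^*$ and let
$\pi\colon\rho\to\delta^*$ be increasing, continuous and cofinal. In $M^*[G^*]$ we
have $\cf\rho=\gk^+$, so $\rho<j^*(\gk)$.

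Suppose $\rho>\gk^+$. By Claim \ref{card}, $\rho=\gk_u$ for a limit point $u$ of
$G^*$. The set $Y=\pi^{-1}[{j^*}''\gk^+]$ is unbounded in $\rho$, since $\ran\pi$ and
${j^*}''\gk^+$ are both $\omega$-closed and unbounded in $\delta^*$. It has order
type $\gk^+$. It lies in $M^*[G^*]$, hence in $M^*[G^*_u]$. Its proper initial
segments are in $M^*$, because ${j^*}''\alpha\in M^*$ for $\alpha<\gk^+$. By
Corollary \ref{fresh}, $Y\in M^*$, contradicting the regularity of $\rho$ there.

So $\rho=\gk^+$. Since $j^*(Z_G)\cap\delta^*\in M^*$, the set
$y=\pi^{-1}[j^*(Z_G)]$ is in $M^*$. There is a club $D\subseteq\gk^+$ in $V[G]$ such
that $\pi(\delta)=j^*(\delta)$ for all $\delta\in D$ of cofinality $\omega$. At all
such $\delta$, the sets $y$ and $Z_G$ agree. But $D\in M^*[G^*]$, so
$D\in M^*[G^*_e]$, and $G^*_e=G$ by Lemma \ref{same}. This contradicts Claim
\ref{cohen} over $M^*$.
\end{proof}

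\subsection{Weak compactness}
The use of trees of ground model sets, and of local names for branches, follows
the treatment of Radin forcing in \cite{BN,BNZ}.

\begin{theorem}\label{wc}
$\gk$ is weakly compact in $V[G]$ if and only if $\E$ is compact.
\end{theorem}
\begin{proof}
Suppose $\gk$ is weakly compact in $V[G]$, and let $a,B$ satisfy \eqref{hyp}. For
each large limit $u$ there is $z$ with $B\cap V_{\gk_u}\in\F_u[a_u,z]$. By
\eqref{geo} and \eqref{coh}, there is $\gamma(u)<\gk_u$ such that the function
$t(w)=z_w$, on the points with $\gamma(u)<\gk_w<\gk_u$, has two properties:
\begin{itemize}
\item $t(w)\in({}^{\gk_w}\gl_w)^V$ and $(w,a_w,t(w))\in B$,
\item for each limit $v$ in its domain, $t(v)_w=t(w)$ for all large $w<v$.
\end{itemize}
By Fodor's lemma, $\gamma(u)$ takes some value $\gamma$ unboundedly often. The
functions with these two properties, defined on proper initial segments of the
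points above $\gamma$, form a $\gk$-tree. A cofinal branch is a thread. By Theorem
\ref{thread} it is eventually $w\mapsto a'_w$ for some $a'\in V$. By \eqref{geo},
$B\in\F_\E[a,a']$.

Conversely, let $\E$ be compact. If $\ell=\xi+1$, then compactness for sets $B$
that ignore the last coordinate shows that $\xi$ is a repeat point, and Theorem
\ref{lift} applies. So assume that $\ell$ is a limit. We show that in $V[G]$ every
subtree of $2^{<\gk}$ of height $\gk$ has a cofinal branch. This suffices: $\gk$ is
a strong limit, and if it were singular, a union of $\cf\gk$ shorter branches that
split early would be a counterexample.

Let $\dot T$ name such a tree. By Lemma \ref{names}, below any condition there is
$p=s\ap b$ such that, for each $\nu$ addable to $b$ with $\ell_\nu>0$, there is a
$P_{u_\nu}$-name $\dot T_\nu$ with
\[ p_\nu\Vdash\dot T\cap2^{\le\gk_\nu}=\dot T_\nu. \]
We may assume that $d=d^p$ is the range of an injection $a\in{}^\gk\gl$, and that
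all members of $A^p$ are $a$-regular.

A \emph{witness at} such a $\nu$ is a pair $(c,\sigma)$ with the following
properties. First, $c\le^*b\dn\nu$. Second, $\sigma$ assigns to each $\mu$ addable
to $c$ with $\ell_\mu>0$ a nice $P_{u_\mu}$-name for a member of $2^{\gk_\mu}$.
Third, $s\ap c$ forces in $P_{u_\nu}$ that the values of the $\sigma(\mu)$, for
those $\mu$ that the generic filter adds to $c$, form a chain in $\dot T_\nu$.

Witnesses exist at every such $\nu$. To get one, apply Lemma \ref{names} in
$P_{u_\nu}$ to the initial segments of a node of $\dot T_\nu$ of length $\gk_\nu$.

Witnesses can also be restricted. Let $(c,\sigma)$ be a witness at $\nu$ and let
$\mu\in\dom\sigma$. Then $\mu\res\ran\nu=\nu'\dn\nu$ for a unique $\nu'<\nu$, which
is addable to $b$. Put $(\sigma\dn\mu)(\mu'\dn\mu)=\sigma(\mu')$. Then
$(c\dn\mu,\sigma\dn\mu)$ is a witness at $\nu'$. This follows from Claim
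\ref{basic}(2), since $p_{\nu',\nu}$ forces
$\dot T_{\nu'}=\dot T_\nu\cap2^{\le\gk_{\nu'}}$.

We code pairs $(c,\sigma)$ as follows. Let $c=(u,g,C)$, and let $z$ be a bijection
from $\gk_u$ onto $\dom g$. Replace $g$ by $g\circ z$, and each object $\mu$ in $C$
or in $\dom\sigma$ by $(u_\mu,\mu\circ z)$. This turns $g,C,\sigma$ into three
subsets of $V_{\gk_u}$. If $x$ is their disjoint union, we say that $(z,x)$
\emph{codes} $(c,\sigma)$. The code determines $g$, $C$ and $\sigma$. If
$\mu\in\dom\sigma$ is $z$-regular, then $(z_\mu,x\cap V_{\gk_\mu})$ codes
$(c\dn\mu,\sigma\dn\mu)$.

Let $B$ be the set of $(u,y,z,x)$ such that either $\ell_u=0$, or
$(u,y)=(u_\nu,a_\nu)$ for some $\nu$ addable to $b$ and $(z,x)$ codes a witness at
$\nu$. Let $0<\xi<\ell$. In $M_\xi$ there is a witness at $\mc_\xi(d)$, with some
code $(z,x)$. Restricting it shows that
\[ B=j_\xi(B)\cap V_\gk\in\F_{e_\xi}[a,z,x]=\F_{\E\res\xi}[a,z,x]. \]
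By compactness there is a single $(z,x)$ with $B\in\F_\E[a,z,x]$.

For each $0<\xi<\ell$, this $(z,x)$ codes in $M_\xi$ a witness
$((e_\xi,g,C),\sigma)$ at $\mc_\xi(d)$, and $g,C,\sigma$ do not depend on $\xi$. So
$C$ is large for every $\E\res\xi$, and hence for $\E$, as $\ell$ is a limit. Thus
$c=(\E,g,C)$ is a block and $q=s\ap c\le^*p$. Since $B\in\F_\E[a,z,x]$, for almost
all $\mu$ with $\ell_\mu>0$ the pair $(c\dn\mu,\sigma\dn\mu)$ is a witness at
$\mu\res d$.

Suppose $q\in G$. For every large limit $u$, the values of the $\sigma(\nu^q_w)$,
for limit $w<u$ above $s$, form a chain in $\dot T_G$. There are unboundedly many
limit points, so these values generate a cofinal branch.
\end{proof}

\section{The length of the sequence}\label{s:length}
\begin{claim}\label{len}
If $\xi<\min(\ell,\gl)$, then $e_\xi$ has length $\xi$.
\end{claim}
\begin{proof}
Use induction on $\gk$, and then on $\xi$. Identify $\alpha<\gl$ with a constant
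sequence, and let $L=\{(w,y)\mid\ell_w=y(0)\}$. Then $L\in E(\zeta)[\alpha]$ just
when $e_\zeta$ has length $\alpha$. So $L$ is positive for
$\F_{\E\res\xi}[\alpha]=\F_{e_\xi}[\alpha]$ just when $\alpha<\xi$. By elementarity,
the claim holds in $M_\xi$ for the sequence $e_\xi$. If its length exceeded $\xi$,
then $L$ would be positive at $\alpha=\xi$. If its length were $\alpha<\xi$, then
$L$ would not be positive at $\alpha$.
\end{proof}

\begin{theorem}\label{length}
\begin{enumerate}
\item If $\ell\le\gl$, then $\E$ is not compact.
\item If $\cf\ell>\gl$, then $\E$ has a repeat point.
\item If $\gk$ is strong, $\ell'>0$ and $\cf\ell'\le\gl$, then some sequence of
width $\gl$ and length $\ell'$, derived from a single embedding, is not compact.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $\ell=\gl$, let $B=\{(w,y,z)\mid\ell_w<z(0)\}$ and let $a$ be arbitrary. If
$\ell<\gl$, let $B=\{(w,y,z)\mid\ell_w<z(0)<y(0)\}$ and let $a(0)=\ell$. By Claim
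\ref{len}, $B\in E(\zeta)[a,a']$ just when $\zeta<a'(0)<\ell$. So $a'(0)=\xi$ works
for $\E\res\xi$, and no $a'$ works for $\E$.

(2) This is the usual counting argument. There are only $\gl$ pairs $(a,X)$, so the
decreasing sequence $\seq{\F_{\E\res\xi}\mid\xi<\ell}$ is eventually constant.

(3) Gitik and Shelah \cite{GS} proved that a strong cardinal has a Laver function
$F\colon\gk\to V_\gk$. That is, for every set $x$ and all large $\gamma$ there is
$j\colon V\to M$ with critical point $\gk$, $V_\gamma\subseteq j(V_\gk)$ and
$j(F)(\gk)=x$. If $\cf\gamma>\gk$, passing to the hull of $V_\gamma$ makes $M$ closed
under $\gk$-sequences. Let $x\colon\cf\ell'\to\ell'$ be cofinal, where a successor
ordinal has cofinality $1$. Derive a sequence $u$ of width $\gl$ and length $\ell'$
from such a $j$, and let
\[ B=\{(w,y,z)\mid z(0)\in\dom F(\gk_w),\ \ell_w<F(\gk_w)(z(0))\}. \]
Then $B\in u(\zeta)[a,a']$ just when $a'(0)<\cf\ell'$ and $\zeta<x(a'(0))$. As in
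(1), compactness fails.
\end{proof}

\begin{corollary}\label{occur}
Let $\gk$ be strong and let $\gl$ be a cardinal with $\cf\gl>\gk$. For some sequence
of width $\gl$, $\gk$ is strong in the extension. For another, it is weakly compact
and not measurable.
\end{corollary}
\begin{proof}
For each large $\theta$, derive a sequence of width $\gl$ and length $\gl^+$ from an
embedding $j$ with $\Pw(\theta)\subseteq j(V_\gk)$. It has a repeat point, so $j$
gives a repeating pair. These sequences form a set, so one of them occurs for
unboundedly many $\theta$. Apply Theorem \ref{lift} to it.

This sequence is compact, by Theorem \ref{wc}. Let $u$ be its shortest compact
initial segment of positive length, and suppose $(i,e)$ is a repeating pair for
$u$. Compactness depends only on the filters, so $e$ is compact in the target of
$i$. Hence the set of $(w,y)$ with $w$ compact and $\ell_w>0$ is positive for $u$.
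So some $u\res\xi$ with $0<\xi<\ell_u$ is compact, a contradiction. Apply Theorems
\ref{wc} and \ref{meas} to $u$.
\end{proof}

\section{What has been proved}\label{s:main}
Claim \ref{card} and Theorems \ref{meas}, \ref{strong}, \ref{sc}, \ref{wc} and
\ref{length} combine as follows.

\begin{theorem}\label{main}
Assume GCH. Let $\E$ be an extender sequence on $\gk$ of width $\gl$ and length
$\ell>0$, and let $G\subseteq P_\E$ be generic. Then $V[G]$ has the same cardinals
as $V$ and satisfies $2^\gk=\gl$. Moreover, with the conditions on $\E$ evaluated
in $V$:
\begin{enumerate}
\item $\gk$ is weakly compact in $V[G]$ if and only if $\E$ is compact.
\item $\gk$ is measurable in $V[G]$ if and only if $\E$ has a repeating pair, that
is, if and only if $P_\E=P_{\E'}$ for some $\E'$ with a repeat point.
\item Suppose $\gl>\gk^+$, and let $\theta\ge\gl$ be a cardinal with
$\cf\theta>\gk$. Then $\gk$ is $\Pw(\theta)$-strong in $V[G]$ if and only if $\E$
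has a repeating pair $(i,e)$ with $\Pw(\theta)\subseteq i(V_\gk)$. So $\gk$ is
strong in $V[G]$ if and only if such pairs exist for all $\theta$.
\item $\gk$ is not $\gk^+$-supercompact in $V[G]$.
\item In $V[G]$, $\gk$ is not weakly compact if $\ell\le\gl$, and it is measurable
if $\cf\ell>\gl$.
\end{enumerate}
If $\gk$ is strong in $V$, then each of the following holds for all sequences of
width $\gl$ and length $\ell$ exactly when $\cf\ell>\gl$: there is a repeat point;
$\gk$ stays measurable; $\gk$ stays weakly compact.
\end{theorem}

\section{Concluding remarks}\label{s:rem}
\begin{enumerate}
\item We have no criterion for strong compactness. The proof of Theorem \ref{sc}
uses the closure of the target model under $\gk^+$-sequences.
\item For $\gl=\gk^+$, where the forcing does not raise $2^\gk$, we proved only the
sufficiency in Theorem \ref{main}(3).
\item Our extenders all have width $\gl$ and capture $H(\gl)$. Sequences of
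extenders of increasing length, as in \cite{BNGi,BNGa}, are not covered.
\item The problem from \cite{Mer00} of obtaining a generic filter by iteration when
$\ell>1$ is not addressed here.
\end{enumerate}

\end{document}
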